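# A short proof of Type-II blow-up at the rate $(T-t)^{-1}$ in noncompact mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isenberg, Wu and Zhang constructed complete convex mean curvature flows that escape to infinity inside a shrinking cylinder, with curvature blowing up like $(T-t)^{-1}$ and with the bowl soliton as singularity model. We give a short elementary proof of their theorem. It uses no matching or gluing of barriers, no asymptotics of the bowl soliton, no Harnack inequality and no classification theorem. It applies to an infinite-dimensional class of initial data, which in every dimension $n\ge2$ contains the graph of $-\log(1-|X|^2)$ over the unit ball.

## 1. Introduction

Let $n\ge2$ and $m=n-1$. Write points of $\mathbb R^{n+1}$ as $(x,X)\in\mathbb R\times\mathbb R^n$, and put $r=|X|$. Consider a rotationally symmetric graph $\Gamma_t=\{x=f(r,t)\}$, with slope $p=f_r$ and angle $\theta=\arctan p$. Its *tip* is the point with $r=0$. The graph moves by mean curvature if and only if
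$$
f_t=V,\qquad\text{where}\quad V:=\theta_r+\frac{mp}{r}. \tag{1}
$$
Its principal curvatures are
$$
\lambda=\frac{\sin\theta}{r}\quad(m\text{ times}),\qquad \kappa=(\sin\theta)_r=\lambda+r\lambda_r, \tag{2}
$$
and its mean curvature is $H=\kappa+m\lambda=V\cos\theta$. We write $h$ for the second fundamental form.

The *bowl soliton* [AW, CSS] has as its profile the smooth even function $P$ on $\mathbb R$ satisfying
$$
(\arctan P')'+\frac{mP'}{z}=1,\qquad P(0)=P'(0)=0. \tag{3}
$$

### Previous results

Sáez and Schnürer [SS] proved existence of the flow for complete graphs over bounded domains. A graph over a ball disappears to infinity at the time $T$ when the enveloping cylinder collapses. Isenberg and Wu [IW] constructed such flows with curvature of order $(T-t)^{-\alpha}$ for each $\alpha>1$. Angenent and Velázquez [AV] had constructed compact flows with $\alpha=1-1/k$ for integers $k\ge3$.

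The borderline case $\alpha=1$ is due to Isenberg, Wu and Zhang. They use the variables
$$
\tau=-\log(T-t),\qquad y=x+a\log(T-t),\qquad \phi=\frac{r}{\sqrt{T-t}},\qquad z=\frac{r}{T-t}.
$$

**Theorem A** [IWZ, Theorem 1.1]. *For every $n\ge2$ and $a>0$ there is a family of smooth, complete, noncompact, rotationally symmetric, strictly convex hypersurfaces in $\mathbb R^{n+1}$ with the following properties. The flow of each is trapped in a shrinking cylinder and escapes to infinity as the cylinder collapses at time $T<\infty$. Moreover:*

1. *The highest curvature occurs at the tip, and $\sup_{\Gamma_t}|h|\sim(T-t)^{-1}$.*
2. *As $\tau\to\infty$, $\;y(e^{-\tau/2}z,\tau)=y(0,\tau)+e^{-\tau}\big(a^{-1}P(az)+o(1)\big)$ uniformly for bounded $z$.*
3. *As $y\to\infty$, $\;2m-\phi^2\sim e^{-y/a}$.*

*The flow has the asymptotics of the formal solution, which away from the tip is $y=c-a\log(2m-\phi^2)$.*

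Here $\sim$ allows constant factors. To our knowledge, the only proof in the literature is the original one. It constructs sub- and supersolutions, with correction terms, in an inner and an outer region. These four functions are ordered and glued using the expansion of $P$ at infinity, and initial data are then glued and smoothed to fit between the resulting barriers. Item 2 needs a further barrier, compactness and rigidity argument, adapted from [AV, pp. 51–58].

In later work, Maurer [M] related the growth of the initial graph to the growth in time of the height of the tip, for certain rates. The stability of the examples was studied numerically in [GIKW].

### What is new

We prove Theorem A by preserving three monotonicity properties and then using one-variable calculus. Fix $0<\rho_0\le a$, and set
$$
T=\frac{\rho_0^2}{2m},\qquad s=T-t,\qquad \rho(t)=\sqrt{2ms},\qquad w=\rho^2-r^2,
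$$
$$
\Omega=\{(r,t):0\le t<T,\ 0\le r<\rho(t)\},\qquad g=f+a\log w .
$$
Thus $\rho$ is the radius of the shrinking cylinder, and $g$ measures the deviation of $f$ from the formal solution $-a\log w$.

**Definition.** A smooth radial function $f_0$ on the open ball $B_{\rho_0}\subset\mathbb R^n$, with $f_0''>0$, is *admissible* if the following hold for $f=f_0$ and $t=0$:

- **(A1)** $V$ is nondecreasing in $r$;
- **(A2)** $g$ is nonincreasing in $r$ and bounded below;
- **(A3)** $\lambda$ is nonincreasing in $r$.

**Examples.** Take $\rho_0=a$ and $f_0=-a\log(a^2-r^2)$. Then $\theta=2\arctan(r/a)$, so
$$
V=\frac{2a}{a^2+r^2}+\frac{2ma}{a^2-r^2},\qquad g=0,\qquad \lambda=\frac{2a}{a^2+r^2}.
$$
On $(0,a)$ we have $V_r>0$ and $\lambda_r<0$, so $f_0$ is admissible.

These inequalities are strict. We may therefore replace $f_0'$ by $f_0'-\chi$, for any smooth $\chi\ge0$ that is supported in a given compact subinterval of $(0,a)$ and is sufficiently small in $C^2$. So the admissible functions form an infinite-dimensional family for every $n$ and $a$.

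**Theorem 1.** *Let $f_0$ be admissible. Then (1) has a smooth solution $f$ on $\Omega$ with $f(\cdot,0)=f_0$. The hypersurfaces $\Gamma_t$ are complete and strictly convex, their curvature is bounded on compact subintervals of $[0,T)$, and $\min f(\cdot,t)\to\infty$ as $t\to T$. Moreover:*

1. *At every time, all principal curvatures attain their maximum at the tip, which is umbilic. As $t\to T$,*
$$
sH(0,t)\to a,\qquad s\sup_{\Gamma_t}|h|\to a/\sqrt n .
$$
2. *As $t\to T$,*
$$
\frac{f(sz,\,t+s^2\sigma)-f(0,t)}{s}\longrightarrow \frac{P(az)}{a}+a\sigma
$$
*smoothly on compact sets of $(z,\sigma)$.*
3. *The function $g$ is bounded on $\Omega$, and for each $t$ it has a limit as $r\to\rho(t)$. There is a constant $c$ such that $\sup_r|g(r,t)-c|\to0$ as $t\to T$.*

**Theorem 1 implies Theorem A.** Take the family of admissible graphs. (It differs from the family built in [IWZ].) The flow is trapped in the cylinder $r<\rho(t)$. Item 1 and the case $\sigma=0$ of item 2 give the first two assertions. Since $w=s(2m-\phi^2)$, we have
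$$
g=y+a\log(2m-\phi^2),\qquad\text{that is,}\qquad (2m-\phi^2)\,e^{y/a}=e^{g/a}.
$$
Hence item 3 gives the third assertion, with constants independent of time. It also gives $y=c-a\log(2m-\phi^2)+o(1)$ as $\tau\to\infty$, uniformly on the whole hypersurface.

As in [IWZ], we may speak of *the* flow of $\Gamma_0$, because complete flows with bounded second fundamental form are unique [CY].

### Tools and credits

We use two standard facts about graphical mean curvature flow,
$$
u_t=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}.
$$

**(F1) The Neumann problem** ([X, §1]; see also [MWW]). Suppose $u_0\in C^\infty(\overline B_R)$ has constant normal derivative on $\partial B_R$. Then there is a unique solution $u\in C^{2,1}(\overline B_R\times[0,\infty))$ with initial value $u_0$ and the same normal derivative. By Schauder theory it is smooth away from $\partial B_R\times\{0\}$. By uniqueness it is radial if $u_0$ is.

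**(F2) Interior estimates** [LSU, EH]. If $u$ and $Du$ are locally uniformly bounded for a family of solutions, then so are all derivatives. This holds up to the initial time if the solutions share the same smooth initial values.

The formal solution is taken from [IWZ]. Preservation of the inequality $\kappa\le\lambda$ appears in [ADS] and [IWZ]; we prove it by a two-point maximum principle, a method going back to Kruzhkov (see [AC]). It is classical that a solution starting from a stationary subsolution increases in time [S]. We pass from the position of the tip to its speed by the classical monotone density argument. In [ADS] such a step is made for ancient ovals, using Hamilton's Harnack inequality.

**Normalization.** Replacing $f$ by $a^{-1}f(ar,a^2t)$, we assume from now on that $a=1$. Then $0<w\le\rho^2\le1$ on $\Omega$.

## 2. The three monotonicities are preserved

Differentiating (1) gives the equation for the slope:
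$$
p_t=V_r=\mathcal N[p]:=(\arctan p)_{rr}+m\Big(\frac pr\Big)_r
=\frac{p_{rr}}{1+p^2}-\frac{2p\,p_r^2}{(1+p^2)^2}+\frac{mp_r}{r}-\frac{mp}{r^2}. \tag{4}
$$
It obeys the usual comparison principle.

**Lemma 2.** *Let $D=\{0\le t\le t_1,\ 0\le r\le\beta(t)\}$, where $\beta$ is positive and continuous. Let $p,q$ be continuous on $D$. Where $t>0$ and $0<r<\beta(t)$, assume that they are smooth, that $p_t\le\mathcal N[p]$ and $q_t\ge\mathcal N[q]$, and that one of them has bounded first and second $r$-derivatives. If $p\le q$ on the rest of $D$, then $p\le q$ on all of $D$.*

*Proof.* Otherwise $e^{-Kt}(p-q)$ has a positive maximum. There $p_r=q_r$, $p_{rr}\le q_{rr}$, and
$$
K(p-q)\le\mathcal N[p]-\mathcal N[q].
$$
Replacing both second derivatives by the bounded one can only increase the right side. The terms singular at $r=0$ contribute $-m(p-q)/r^2<0$, and the remaining coefficients in (4) are Lipschitz functions of $p$. So the right side is at most $C(p-q)$, with $C$ independent of $K$. Taking $K>C$ gives a contradiction. ∎

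The slope $\bar p=2r/w$ of the formal solution is a supersolution of (4) on $\Omega$, with no correction term. Indeed,
$$
\bar p_t=\frac{4mr}{w^2}=m\Big(\frac{\bar p}{r}\Big)_r,
\qquad
(\arctan\bar p)_r=1+\frac{w(2-w)}{w^2+4r^2}.
$$
Since $0<w\le1$, the numerator $w(2-w)$ is positive and decreasing in $r$. The denominator has $r$-derivative $4r(2-w)\ge0$. Hence $(\arctan\bar p)_{rr}\le0$, and so $\bar p_t\ge\mathcal N[\bar p]$.

Note that $g_r=p-\bar p$. Put $p_0=f_0'$.

**Proposition 3.** *There is a smooth solution $f$ of (1) on $\Omega$ with $f(\cdot,0)=f_0$ and*
$$
V_r=p_t\ge0,\qquad p_0\le p\le\bar p,\qquad \lambda_r\le0. \tag{5}
$$

*Proof.* Fix $0<R<\rho_0$ and $0<t_1<T$. We first prove (5) for the solution $f=f^R$ on $B_R$ given by (F1), for $t\le t_1$. Its slope satisfies $p(0,t)=0$ and $p(R,t)=p_0(R)$.

*Step 1: $p\ge p_0$ and $p_t\ge0$.* By (A1), $p_0$ is a stationary subsolution of (4), so Lemma 2 gives $p\ge p_0$. For $\delta>0$, the solution $p(r,t+\delta)$ therefore lies above $p(r,t)$ at $t=0$. It has the same boundary values and is smooth on $[0,R]\times[0,t_1]$. Lemma 2 gives $p(r,t+\delta)\ge p(r,t)$.

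*Step 2: $p\le\bar p$ where $w>0$.* Apply Lemma 2 with $\beta=\min\{R,\sqrt{\rho^2-\varepsilon}\}$. The inequality holds at $t=0$ by (A2), and both sides vanish at $r=0$. At $r=R$ it holds because $p$ is constant in $t$ and $\bar p$ increases in $t$. On $\{w=\varepsilon\}$ it holds for all small $\varepsilon$, because $p$ is bounded. Now let $\varepsilon\to0$.

*Step 3: $\lambda_r\le0$.* The function $\lambda$ is continuous on $[0,R]\times[0,t_1]$, and for $t>0$ it is smooth and even in $r$. We have
$$
r\lambda_t=\cos^3\theta\;p_t=\cos^3\theta\,\Big(\frac{H}{\cos\theta}\Big)_r=\cos^2\theta\,H_r+r\lambda\kappa H .
$$
Since $H=n\lambda+r\lambda_r$, this reads
$$
\lambda_t=\cos^2\theta\Big(\lambda_{rr}+\frac{n+1}{r}\lambda_r\Big)+\lambda(\lambda+r\lambda_r)(n\lambda+r\lambda_r).
$$
Thus $\lambda_t\le n\lambda^3$ at a spatial local maximum in $[0,R)$, and $\lambda_t\ge n\lambda^3$ at a spatial local minimum in $[0,R)$. (At $r=0$, read $\lambda_r/r$ as $\lambda_{rr}$.) By (A3) and Step 1 we also have
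$$
\lambda(R,t)=\lambda(R,0)\le\lambda(r,0)\le\lambda(r,t)\qquad(0\le r\le R). \tag{6}
$$

Choose $K>3n\max\lambda^2$, and suppose that
$$
e^{-Kt}\big(\lambda(r_2,t)-\lambda(r_1,t)\big),\qquad 0\le r_1\le r_2\le R,\quad 0\le t\le t_1,
$$
has a positive maximum. There $r_1<r_2$. Also $t>0$ by (A3), and $r_2<R$ by (6). So $r_2$ is a local maximum point of $\lambda(\cdot,t)$ and $r_1$ is a local minimum point. Writing $\lambda_i=\lambda(r_i,t)$, we get the contradiction
$$
K(\lambda_2-\lambda_1)\le\partial_t(\lambda_2-\lambda_1)\le n(\lambda_2^3-\lambda_1^3)<K(\lambda_2-\lambda_1).
$$

*Step 4: the limit $R\to\rho_0$.* The inequalities $0\le p\le\bar p$ bound the gradient of $f^R$ on compact subsets of $\Omega$, independently of $R$. They also bound the height, because they give
$$
0\le f^R_t(0,t)=n\,p_r(0,t)\le 2n/\rho^2 .
$$
By (F2), some sequence $f^{R_j}$ with $R_j\to\rho_0$ converges smoothly on compact subsets of $\Omega$. The limit solves (1) and satisfies (5). ∎

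## 3. Proof of Theorem 1

Let $f$ be the solution given by Proposition 3.

### 3.1. Convexity, completeness and escape to infinity

Since $p\ge p_0$, we have $p>0$ for $r>0$, and $p_r(0,t)\ge p_0'(0)>0$. At a first zero of $p_r(\cdot,t)$ we would have $p_{rr}\le0$. Then (4) would give $p_t\le-mp/r^2<0$, contrary to (5). So $p_r>0$ everywhere. By (2) and (5),
$$
0<\kappa\le\lambda\le\lambda(0,t)=\kappa(0,t)=\frac{V(0,t)}{n}. \tag{7}
$$
Thus $\Gamma_t$ is strictly convex, and every principal curvature is largest at the tip. In particular, the curvature is bounded on compact time intervals.

For $0<\omega\le\rho_0^2$, the level set $\{w=\omega\}$ is the curve $r=\sqrt{\rho(t)^2-\omega}$. It starts at $t=0$ and reaches the axis at time $t_\omega=T-\omega/(2m)$. Along it $dr/dt=-m/r$, so (1) gives
$$
\frac{dg}{dt}=\frac{df}{dt}=f_t-\frac{mp}{r}=\theta_r>0\qquad(t<t_\omega). \tag{8}
$$
These curves cover $\Omega$. Hence, by (A2),
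$$
g\ge c_0:=\inf g(\cdot,0)>-\infty,\qquad\text{that is,}\qquad f\ge c_0-\log w. \tag{9}
$$
So $f\to\infty$ as $r\to\rho(t)$, which shows that $\Gamma_t$ is complete and asymptotic to the cylinder of radius $\rho(t)$. Also $\min f(\cdot,t)\ge c_0-\log(2ms)\to\infty$ as $t\to T$.

### 3.2. The speed near the tip: item 1

**Lemma 4.** *As $t\to T$, $\;\eta(t):=\sup_{0\le r\le s^{2/3}}|sV(r,t)-1|\to0$.*

*Proof.* *Upper bound.* Let $s\le1/64$ and $\ell=s^{2/3}$. For $r\le2\ell$ we have $w\ge2ms(1-2s^{1/3})>0$. So $p\le\bar p$ gives
$$
\frac{mp}{r}\le\frac{2m}{w}\le\frac{1+4s^{1/3}}{s}.
$$
Recall that $V$ is nondecreasing in $r$ and that $0\le\theta<\pi/2$. For $r\le\ell$ it follows that
$$
V(r,t)\le\frac1\ell\int_\ell^{2\ell}\Big(\theta_r+\frac{mp}{r}\Big)dr
\le\frac{\pi}{2\ell}+\frac{1+4s^{1/3}}{s}
\le\frac1s+6s^{-2/3}. \tag{10}
$$

*The position of the tip.* The error term in (10) is integrable in time. Put
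$$
\gamma(t)=g(0,t)=f(0,t)+\log(2ms).
$$
Then $\gamma'=V(0,t)-1/s\le6s^{-2/3}$, so $\gamma+18s^{1/3}$ is nonincreasing for $t$ near $T$. It is bounded below by (9). Hence $\gamma(t)$ has a finite limit $c$ as $t\to T$.

*Lower bound.* Since $p_t\ge0$, the tip speed $V(0,t)=n\lim_{r\to0}p(r,t)/r$ is nondecreasing in $t$. For fixed $\delta>0$ and $t$ near $T$, this gives
$$
\delta s\,V(0,t)\ge f(0,t)-f(0,t-\delta s)=\log(1+\delta)+\gamma(t)-\gamma(t-\delta s).
$$
Letting $t\to T$ and then $\delta\to0$, we obtain $\liminf_{t\to T} sV(0,t)\ge1$. Since $V(r,t)\ge V(0,t)$, this and (10) prove the lemma. ∎

By (7), $H(0,t)=V(0,t)$ and $\sup_{\Gamma_t}|h|=V(0,t)/\sqrt n$. So Lemma 4 proves item 1.

### 3.3. Convergence to the bowl: item 2

Fix $t$ near $T$. For $0\le z\le s^{-1/3}$, put $q(z)=p(sz,t)$ and $d=\arctan q-\arctan P'$. By (1) and (3),
$$
d'+\frac{m(q-P')}{z}=sV(sz,t)-1,\qquad d(0)=0 .
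$$
The difference $q-P'$ has the same sign as $d$. Therefore $|d|'\le\eta(t)$ wherever $d\ne0$, and so
$$
|d(z)|\le\eta(t)\,z .
$$
On a bounded interval, $\arctan P'$ stays away from $\pm\pi/2$. Hence $q\to P'$ uniformly on bounded intervals as $t\to T$.

Now consider the rescaled flows
$$
F^t(z,\sigma)=\frac{f(sz,\,t+s^2\sigma)-f(0,t)}{s},
$$
which again solve (1). We have $F^t(z,0)=\int_0^zq\to P(z)$. Since $T-(t+s^2\sigma)=s(1-s\sigma)$, Lemma 4 also gives
$$
\partial_\sigma F^t=sV(sz,\,t+s^2\sigma)\to1
$$
locally uniformly. Thus $F^t\to P(z)+\sigma$ locally uniformly. The functions $F^t$ are convex in space, so their gradients are locally uniformly bounded. By (F2) the convergence is smooth. This proves item 2.

### 3.4. The cylindrical end: item 3

By (5), $g_r=p-\bar p\le0$. Together with (9), this shows that $b(t)=\lim_{r\to\rho(t)}g(r,t)$ exists and that
$$
c_0\le b(t)\le g(r,t)\le\gamma(t). \tag{11}
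$$
Since $\gamma(t)\to c$, the function $g$ is bounded on $\Omega$. At this point items 1–3 of Theorem A are proved.

It remains to prove uniform convergence to the formal solution. By (11), it suffices to show that $b(t)\ge c-o(1)$ as $t\to T$. Define $L$ by $\log L=1+\sup_\Omega g-\inf_\Omega g$. We claim that
$$
\frac\pi2-\theta\le\frac{2Lw}{\rho^2}\qquad\text{on }\Omega. \tag{12}
$$
This is trivial at a point $(r,t)$ where $Lw\ge\rho^2$. Otherwise, put $r'=\sqrt{\rho^2-Lw}<r$. Then
$$
f(r,t)-f(r',t)=\log L+g(r,t)-g(r',t)\ge1,\qquad r-r'\le\rho-r'\le\frac{Lw}{\rho}.
$$
Convexity gives $p(r,t)\ge\rho/(Lw)$, so $\pi/2-\theta\le1/p\le Lw/\rho$. Since $\rho\le1$, (12) follows.

Fix $t$ and $0<\varepsilon<\rho(t)^2$. Integrate (8) from time $t$ to time $t_\omega$, and average over $\omega\in(0,\varepsilon)$. At fixed time, $|d\omega|=2r\,dr$. So Fubini's theorem gives
$$
\frac1\varepsilon\int_0^\varepsilon\Big[\gamma(t_\omega)-g\big(\sqrt{\rho(t)^2-\omega},\,t\big)\Big]d\omega
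=\frac1\varepsilon\int_t^T\!\!\int_{\{r\,:\,0<w(r,t')<\varepsilon\}}2r\,\theta_r\,dr\,dt' .
$$
In the inner integral we have $r\le\rho(t')$ and $\theta_r>0$, and by (12) the angle $\theta$ varies by at most $2L\varepsilon/\rho(t')^2$. The right side is therefore at most
$$
\int_t^T\frac{4L}{\rho(t')}\,dt'=\frac{4L\rho(t)}{m}.
$$
As $\varepsilon\to0$, the left side tends to $c-b(t)$. With (11), we conclude that
$$
c-\frac{4L\rho(t)}{m}\le g(r,t)\le\gamma(t)\qquad(0\le r<\rho(t)).
$$
Both bounds tend to $c$ as $t\to T$. This proves item 3, and completes the proofs of Theorem 1 and Theorem A. ∎
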